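# A closed formula for locally covariant Wick powers and time ordered products

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof that the Klein–Gordon field on smooth globally hyperbolic spacetimes has off-shell Wick powers and time ordered products satisfying the parameterized microlocal spectrum condition, and that they are unique up to the usual finite renormalizations. Each propagator is regularized by its own complex power of the geodesic distance, and the resulting amplitude is averaged over small tori around the origin. One push-forward formula gives both the analytic continuation and the wave front set bound. The algebraic axioms are inherited from identities between continuous functions. Uniqueness follows from Taylor's formula.

## Introduction

### Time ordered products in curved spacetime: state of the art

Brunetti and Fredenhagen [BF] carried Epstein–Glaser renormalization to curved spacetimes, and Hollands and Wald [HW1, HW2] made it local and covariant. The existence proof in [HW2] is inductive. It expands each unextended distribution in curvature terms and a remainder, extends the coefficients Lorentz invariantly, and estimates the wave front set of the extended remainder. It then corrects the result to obtain symmetry and unitarity. The Action Ward identity needs a further argument [HW3].

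Khavkine and Moretti [KM] replaced the analyticity axiom for Wick powers by a parameterized microlocal spectrum condition, and derived uniqueness from the Peetre–Slovák theorem. Moro [Mo] extended this condition to time ordered products. The main quantum result of [Mo] is existence and uniqueness in this setting, obtained along the lines of [HW2] and [KM] with Dang's extension theorems [Da1].

A second line of work starts with Speer [Sp], who attached one complex parameter to each line of a Feynman graph. It is the closest to ours.

- Dang [Da2] treats convex analytic spacetimes, using Hironaka's resolution of singularities.
- Géré, Hack and Pinamonti [GHP] treat smooth four-dimensional spacetimes, using generalized Euler operators and a forest formula.
- Dang and Zhang [DZ] treat Riemannian manifolds, and ask for a version on smooth Lorentzian manifolds that are not necessarily convex.

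### Structure of the paper and main results

**Main Theorem.** *For the Klein–Gordon field on smooth background geometries of dimension $n\ge2$:*

*(a) Wick powers exist, and they are unique up to polynomial curvature terms (Theorems 2.4 and 2.5).*

*(b) Time ordered products of local functionals satisfying axioms (i)–(xi) of Definition 3.4 exist (Theorem 3.5).*

*(c) They are unique up to local renormalization maps with polynomial curvature coefficients (Theorem 3.6 and Corollary 3.7).*

Section 1 fixes the setting, Section 2 proves (a), and Section 3 proves (b) and (c). Near the diagonal, the renormalized amplitude of a graph is

$$t_G=\operatorname{ev}\prod_{e}D_e\Big[\omega_F+\big((\sigma+i0)^{z_e}-1\big)H_F\Big].$$

Here $\omega_F$ is a Feynman propagator, $H_F$ is its Hadamard parametrix, $D_e$ contains the derivatives coming from the vertices, and $\operatorname{ev}$ is Speer's average at $z=0$.

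The analytic content is Theorem 3.1. We need no curvature expansion, Lorentz invariant extension, scaling degree estimate, resolution of singularities, forest formula or Peetre–Slovák theorem. Nothing has to be corrected afterwards.

Several ideas are borrowed. The evaluator is Speer's, and regularization by powers of $\sigma$ is used in [Da2, GHP]. Viewing a zoom into a point as a smooth family of metrics comes from [HW2]. The unitarity argument is Veltman's largest time argument [Ve]. Proposition 2.1 is a parameter version of arguments in [FSW, Ra], and Lemma 2.3 is a relative of the homogeneous function theorem of [KMS]. What we add is the proof of Theorem 3.1 and the way these pieces give all the axioms directly.

The remark after Definition 3.4 says how we read the axioms of [Mo]. The classical part of [Mo] is a separate subject and is not treated here.

## 1 Preliminaries

This section fixes the geometry, the rules for wave front sets and the algebra of observables.

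### 1.1 Background geometries

The signature is $(-,+,\dots,+)$, and the metric identifies vectors with covectors. We write $V^\pm$ for the closed causal cones.

A *background* $(M,h)$, with $h=(g,m^2,\kappa)$, is a time oriented globally hyperbolic manifold with two smooth real functions. Morphisms are embeddings that preserve these data and have open, causally convex image. Let $P=-\Box_g+m^2+\kappa R$, let $\mathcal G$ be its causal propagator, and put $h_\lambda=(\lambda^{-2}g,\lambda^2m^2,\kappa)$.

A *variation* is a smooth family of backgrounds $h_s$, with $s$ in an open set $S\subset\mathbb R^d$, that equals a fixed $h$ outside a compact set $K$. All our statements are local in $s$. We may therefore fix a Cauchy temporal function $t$ common to all $g_s$, and the causal relation is closed in $(s,x,y)$. Smoothness always means joint smoothness, including in $s$.

A *local family* is a smooth family of Lorentzian metrics on a coordinate ball $O$, such that $O$ is geodesically convex for each of them and $t=x^0$ has timelike differential. In coordinates with $dx^0$ timelike, all small balls have this property, locally uniformly in $s$. Inside a background we take $O$ so small that its causal relations are those of $M$.

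The signed squared geodesic distance $\sigma(s,x,y)$ is smooth, and it is positive at spacelike separation. If $\gamma:[0,1]\to O$ is the geodesic from $y$ to $x$, then

$$d_x\sigma=2\dot\gamma(1),\qquad d_y\sigma=-2\dot\gamma(0).\tag{1}$$

### 1.2 Distributions

We use the following rules from [Hö, §§8.1–8.2].

- If no covector of $\operatorname{WF}u$ is opposite to one of $\operatorname{WF}v$, then $uv$ is defined, and $\operatorname{WF}(uv)\subset(\operatorname{WF}u\cup0)+(\operatorname{WF}v\cup0)$. This product obeys the Leibniz rule, and it is the pointwise product for continuous functions.
- If $\beta^*$ annihilates no covector of $\operatorname{WF}u$, then $\beta^*u$ is defined and $\operatorname{WF}(\beta^*u)\subset\beta^*\operatorname{WF}u$.
- If $\beta$ is proper on $\operatorname{supp}u$ and $\xi\in\operatorname{WF}(\beta_*u)$, then $\beta^*\xi\in\operatorname{WF}u\cup0$ at some preimage in $\operatorname{supp}u$.
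- The boundary value of a temperate holomorphic function in a tube over a convex cone has wave front set in the dual cone.

A *holomorphic family* is a distribution in $(z,x)$ annihilated by $\bar\partial_z$. Its covectors have no $z$-component. We may therefore differentiate in $z$ and substitute values for $z$ without enlarging the bound on the other components. Products and push-forwards of holomorphic families are holomorphic, and the identity theorem applies.

The basic entire families are $(\tau+i0)^a$ and $\rho_+^{\nu-1}/\Gamma(\nu)$ [Hö, §3.2]. The covectors of the first are positive multiples of $d\tau$ at $\tau=0$. Those of the second are multiples of $d\rho$.

**Definition 1.1** ([BF, HW2]). At $(x_1,\dots,x_p)\in M^p$ consider two kinds of covectors.

- A *long term* has $\dot\gamma$ in slot $i$ and $-\dot\gamma$ in slot $j$, where $\gamma$ is an affinely parameterized, future directed null geodesic from $x_j$ to $x_i$.
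- A *short term* has $\eta$ in slot $i$ and $-\eta$ in slot $j$, where $x_i=x_j$ and $\eta$ is arbitrary.

The cone $\Gamma^T_p(g)$ consists of the nonzero finite sums of such terms. We write $u\in\mathcal D'_T(S\times M^p)$ if every covector $(\zeta,\xi)\in\operatorname{WF}u$ over $s$ has $\xi\in\Gamma^T_p(g_s)$. In particular $\xi\ne0$.

**Lemma 1.2.** *If a finite sum of long and short terms has all its components in $V^-$, or all in $V^+$, then it contains no long term and it is zero.*

*Proof.* Consider $V^-$; the other case is its time reverse. If there are long terms, let $x_*$ be one of their end points with largest $t$, and add the components in all slots located at $x_*$. The short terms cancel, and each long term that meets $x_*$ contributes a future null vector. The total is not in $V^-$, a contradiction. So there are only short terms. The components at each point then add up to zero, and since they lie in $V^-$ they all vanish. ∎

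It follows that $\mathcal D'_T$ is stable under two operations. We may multiply members that depend on disjoint sets of points. Where $x_i\ne x_j$, we may also multiply by a member that depends only on the points $x_i,x_j$.

### 1.3 Functionals

Write $(x,\xi)\sim(y,\eta)$ if $\xi$ and $\eta$ are the tangent vectors at $x$ and $y$ of one affinely parameterized null geodesic, or their negatives. Put

$$\mathcal C_+=\{(x,y;\xi,-\eta):(x,\xi)\sim(y,\eta),\ \xi\in V^+\setminus0\}.$$

Let $\omega^T(x,y)=\omega(y,x)$. A *Hadamard function* is an $\omega\in\mathcal D'(M^2)$ with

$$\omega-\omega^T=i\mathcal G,\qquad \bar\omega=\omega^T,\qquad \operatorname{WF}\omega\subset\mathcal C_+.$$

Hadamard functions that solve $P$ in both variables exist [FNW, Ra]. Any two Hadamard functions differ by a smooth real symmetric function $d$.

As in [HW2], a family $\omega\in\mathcal D'(S\times M^2)$ of Hadamard functions along a variation is *smooth* if the $M^2$-part of each of its covectors lies in $\mathcal C_+(g_s)$.

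An element of $\mathfrak A(M,h)$ is a family $A=(A_\omega)$ of formal series in $\hbar$ of microcausal functionals on $C^\infty(M)$. We require

$$A_{\omega+d}=\alpha_dA_\omega,\qquad \alpha_d=\exp\Big(\tfrac\hbar2\big\langle d,\delta^2/\delta\varphi^2\big\rangle\Big).$$

The involution is complex conjugation, and the product is

$$(A\star B)_\omega=\sum_k\frac{\hbar^k}{k!}\big\langle A_\omega^{(k)},\omega^{\otimes k}B_\omega^{(k)}\big\rangle.$$

Scaling acts by $\varsigma_\lambda:\mathfrak A(M,h_\lambda)\to\mathfrak A(M,h)$, where

$$(\varsigma_\lambda A)_\omega(\varphi)=A_{\lambda^{n-2}\omega}\big(\lambda^{(n-2)/2}\varphi\big).$$

A functional is *local* if, locally in $\varphi$, it is a constant plus $\int L(j^r\varphi)$, with $L$ smooth and compactly supported in $M$. The elements with local coefficients form $\mathfrak A_{loc}$.

General microcausal functionals are not closed under $\star$ [HRV]. This does not affect us. Every functional that we construct is, locally in $\varphi$, a finite sum of terms

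$$\big\langle u,\ L(j^r_{x_1}\varphi,\dots,j^r_{x_p}\varphi)\big\rangle,\qquad L\text{ smooth},\quad u\in\mathcal E'(M^p),\quad \operatorname{WF}u\cap(V^\pm)^p=\emptyset.\tag{2}$$

By the rules of §1.2 these functionals are microcausal, and they are stable under $\star$ and $\alpha_d$.

## 2 Wick powers

We first show that a smooth family of Hadamard functions differs from the parametrix by a smooth function. Uniqueness and existence of Wick powers follow.

### 2.1 Hadamard parametrices

For a local family, let $v$ be the components of $\exp_y^{-1}x$ in a smooth orthonormal frame with future directed $e_0$. The map $(s,x,y)\mapsto v$ is a submersion. Let $\sigma_+^a$ be the pull-back of the entire family

$$\big(-(v^0-i0)^2+|\vec v|^2\big)^a.$$

Off the diagonal it equals $(\sigma\pm i0)^a$, where $\pm$ is the sign of $t(x)-t(y)$.

Let $\mathcal P$ be the set of covectors whose $x$-part lies in $V^+\setminus0$ and whose $y$-part lies in $V^-\setminus0$. Then $\operatorname{WF}\sigma_+^a\subset\mathcal P$. This follows from (1) off the diagonal, and from the boundary value rule on it.

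We quote Hadamard's classical construction [Fr; BGP, Ch. 2].

**(H)** *The transport equations give smooth real coefficients $u_j,v_j$ on $S\times O^2$, which depend only on $h_s$ near the geodesic segment and are symmetric [Mt]. By Borel's lemma, choose real symmetric smooth functions $U,V$ with*

$$U\equiv\sum_{j<N}u_j\sigma^j,\qquad V\equiv\sum_{j<N}v_j\sigma^j\pmod{\sigma^NC^\infty}\quad\text{for all }N.$$

*Put $H=U\sigma_+^{1-n/2}+V\ln\sigma_+$, where $\ln\sigma_+=\partial_a\sigma_+^a|_{a=0}$. Then $H-H^T-i\mathcal G$ is smooth. The pair $(U,\lambda^{n-2}V)$ is an allowed choice for $h_\lambda$, so that*

$$H[h_\lambda]=\lambda^{n-2}(H-2V\ln\lambda).\tag{3}$$

The parameter $s$ adds nothing to the usual proof. The transport equations are ordinary differential equations. The retarded and advanced parts of $(H-H^T)/i$ differ from the Green functions by solutions of wave equations with smooth sources and zero data, and such solutions depend smoothly on $s$.

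**Proposition 2.1.** *(a) For a smooth family $\omega$, the difference $w=\omega-H$ is smooth on $S\times O^2$.*

*(b) Let $\omega$ be a Hadamard bisolution for $h$. Let $\omega_s$ be the $P_s$-bisolution that agrees with $\omega$ outside the causal future of $K$. Then $(\omega_s)$ is a smooth family.*

*Proof.* (a) We have $\operatorname{WF}w\subset\mathcal P$, and $w-w^T$ is smooth by (H). Hence $\operatorname{WF}w\subset\mathcal P\cap\mathcal P^T=\emptyset$.

(b) The two algebraic conditions propagate from the past, by uniqueness for the Cauchy problem. Fix $t_0$ with $K\subset\{t>t_0\}$. Let $u\in\mathcal D'(S\times M\times Y)$ solve $P_su=0$, and let $(s,x,y;\zeta,\xi,\eta)\in\operatorname{WF}u$ with $t(x)\ge t_0$.

Choose $\delta>0$ such that $J^-(x)\cap\{t\ge t(x)-2\delta\}$ lies in a ball $O$. Let $\theta(t)$ pass from $0$ to $1$ between $t(x)-2\delta$ and $t(x)-\delta$. Near $x$ we have

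$$u=\pm\mathcal G_s[P_s,\theta]u.$$

Only the off-diagonal part of $\mathcal G$ in $O^2$ enters here. By (H) and (1), its covectors have $M^2$-part $(\xi,-\xi')$ with $(x,\xi)\sim(x',\xi')$, and both entries are nonzero. The product and push-forward rules therefore give a covector $(s,x',y;\zeta',\xi',\eta)\in\operatorname{WF}u$ such that

- $x'\in J^-(x)$ and $t(x')\le t(x)-\delta$;
- either $\xi=\xi'=0$, or $(x,\xi)\sim(x',\xi')$.

One $\delta$ works on the whole compact set $J^-(x)\cap\{t\ge t_0\}$. So finitely many such steps reach $\{t<t_0\}$.

Apply this to $\omega_s$, first in one variable and then in the other. We end at a covector of the fixed $\omega$, which lies in $\mathcal C_+$. Hence the $M^2$-part of the original covector lies in $\mathcal C_+(g_s)$. ∎

The family in (b) is the Møller transport by which [Mo] identifies the local algebras along a variation.

### 2.2 Wick powers

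**Definition 2.2.** *Wick powers* are $\mathfrak A$-valued distributions $\Phi^k$ with the following properties.

- **(i)** They are natural under morphisms, $\Phi^0(f)=\int f\,d\mu_g$, and $\Phi^1(f)=\int f\varphi\,d\mu_g$.
- **(ii)** The kernel of $\varsigma_\lambda\Phi^k[h_\lambda]$ is $\lambda^{k(n-2)/2}$ times a polynomial in $\ln\lambda$.
- **(iii)** $\Phi^k(f)^*=\Phi^k(\bar f)$ and $d\Phi^k(f)(\psi)=k\Phi^{k-1}(\psi f)$.
- **(iv)** For every variation, every smooth family $\omega_s$ and every $\varphi$, the kernel $\Phi^k[h_s]_{\omega_s}(x)(\varphi)$ is smooth in $(s,x)$.

#### 2.2.1 Uniqueness of Wick powers

Give weight $k+2$ to $\nabla^k\mathrm{Riem}$ and $\nabla^km^2$, and weight $k$ to $\nabla^k\kappa$. A *curvature polynomial of weight $D$* is a covariant tensor whose components in orthonormal frames are universal polynomials of weight $D$ in these quantities, with coefficients smooth in $\kappa$. By Weyl's theory of invariants, it is a combination of contractions of their tensor products.

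**Lemma 2.3.** *Let $C[h]$ be a tensor field that is natural under morphisms and smooth along variations. Suppose that its components satisfy $C[h_\lambda](x;\lambda e)=\lambda^Dq(\ln\lambda)$, for each point $x$ and orthonormal frame $e$, with a polynomial $q$. Then $C$ is a curvature polynomial of weight $D$. In particular it vanishes unless $D\in\mathbb N_0$.*

*Proof.* Use normal coordinates $y$ at $(x,e)$, and let $c(h)$ be one component of $C$ at $0$. By naturality it depends only on the germ of $h$. The germ

$$h^\rho(y)=\big(g_{\mu\nu}(\rho y),\ \rho^2m^2(\rho y),\ \kappa(\rho y)\big)$$

is the pull-back of $h_\rho$ under $y\mapsto\rho y$. Hence $c(h^\rho)=\rho^Dq(\ln\rho)$, with $q(0)=c(h)$.

Fix an integer $N\ge\max(D,0)$. Taylor's formula gives

$$h^\rho(y)=(\eta,0,\kappa_0)+\sum_{1\le|a|\le N}\rho^{|a|}h_a\,p_a(y)+\rho^{N+1}r(\rho,y).$$

Here $\eta$ is the Minkowski metric, the $p_a$ are fixed monomials, $h_a$ is a Taylor coefficient of $h$ of weight $|a|$, and $r$ is smooth. Take a cutoff $\chi$ equal to $1$ near $0$, and put

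$$f(\kappa_0,b,u,\rho)=c\Big((\eta,0,0)+\chi\cdot\big[(0,0,\kappa_0)+\textstyle\sum_a b_ap_a+u\,r(\rho,\cdot)\big]\Big).$$

For small $b,u,\rho$ the argument is a variation of Minkowski space, so $f$ is smooth. Its restriction $f_0(\kappa_0,b)$ to $u=0$ depends on neither $\rho$ nor $h$. Therefore

$$\rho^Dq(\ln\rho)=f_0\big(\kappa_0,(\rho^{|a|}h_a)_a\big)+O(\rho^{N+1})\qquad(\rho\downarrow0).$$

The right side has a Taylor expansion in $\rho$. So $q$ is constant, and it equals the part of weight $D$ in the Taylor series of $f_0(\kappa_0,\cdot)$, evaluated at $(h_a)$. In normal coordinates the $h_a$ are universal polynomials in the covariant derivatives of $\mathrm{Riem}$, $m^2$ and $\kappa$. ∎

By Boman's theorem, smoothness along one-parameter variations would suffice here.

**Theorem 2.4.** *Any two families of Wick powers are related by*

$$\tilde\Phi^k=\sum_{j\le k}\binom kjC_{k-j}\Phi^j,$$

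*where $C_0=1$, $C_1=0$, and $C_j$ is a real scalar curvature polynomial of weight $j(n-2)/2$ at each order in $\hbar$.*

*Proof.* By (iii),

$$\sum_k\Phi^k_\omega(x)\frac{\tau^k}{k!}=c_\omega(\tau,x)\,e^{\tau\varphi(x)},$$

where $c_\omega$ is a real series in $\tau$ with constant term $1$ and no linear term. Replacing $\omega$ by $\omega+d$ multiplies $c_\omega$ by $e^{\hbar\tau^2d(x,x)/2}$. So the quotient $\tilde c_\omega/c_\omega=\sum_j C_j\tau^j/j!$ does not depend on $\omega$.

Its coefficients are natural by (i), and scale as required by (ii). They are smooth along variations by (iv) and Proposition 2.1(b). Apply Lemma 2.3. ∎

#### 2.2.2 Existence of Wick powers

For a local functional $F$ put $W(F)_\omega=\alpha_wF$, where $w=\omega-H$. This involves only the jet of $w$ along the diagonal. That jet does not depend on the choice of $O$, $U$ and $V$. So $W$ is a natural bijection from formal series of local functionals onto $\mathfrak A_{loc}$, and it commutes with functional derivatives.

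**Theorem 2.5.** *The fields $\Phi^k(f)=W\big(\int f\varphi^k\,d\mu_g\big)$ are Wick powers.*

*Proof.* Their generating function is $\exp\big(\tau\varphi(x)+\hbar\tau^2w(x,x)/2\big)$, and $w(x,x)$ is real. This gives (i) and (iii). By (3), scaling replaces $w$ by $\lambda^{n-2}(w+2V\ln\lambda)$, which gives (ii). Property (iv) is Proposition 2.1(a). ∎

## 3 Time ordered products

We continue products of complex powers of $\sigma$, use them to renormalize graphs, and sum over graphs. The section ends with uniqueness.

### 3.1 The extension of distributions

For a local family, and for exponents with $\operatorname{Re}a_{ij}\ge0$, consider the locally bounded function

$$\Pi(a)=\prod_{1\le i<j\le p}\big(\sigma(x_i,x_j)+i0\big)^{a_{ij}}.$$

For $I\subset\{1,\dots,p\}$ with $|I|\ge2$, put

$$\nu_I=n(|I|-1)+2\sum_{i<j\text{ in }I}a_{ij}.$$

**Theorem 3.1.** *The quotient $\Pi(a)/\prod_I\Gamma(\nu_I)$ extends to an entire family in $\mathcal D'_T(S\times O^p)$.*

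*Proof.* By the identity theorem the claim is local on $S\times O^p$. We use induction on $p$, for all local families at once. For $p=1$ we have $\Pi=1$. Let $\nu$ be the $\nu_I$ of the full set, and let $\Pi'$ be $\Pi$ divided by all the other Gamma factors.

**Step 1: off the total diagonal.** Near such a configuration there is a proper nonempty subset $I$ with $x_i\ne x_j$ for all $i\in I$ and $j\notin I$. Write

$$\Pi=\Pi_I\,\Pi_{I^c}\prod_{i\in I,\,j\notin I}\big(\sigma(x_i,x_j)+i0\big)^{a_{ij}}.$$

The induction hypothesis applies to $\Pi_I$ and $\Pi_{I^c}$. Each remaining factor is a pull-back of $(\tau+i0)^a$, and its covectors are long terms by (1). By Lemma 1.2, $\Pi'$ is an entire family in $\mathcal D'_T$ off the total diagonal.

**Step 2: at the total diagonal.** For $x$ near a given point and $|\rho|$ small, the metrics with components $g_s(x+\rho y)$ form a local family on the ball $\{|y|<3\}$. Its parameters are $(s,x,\rho)$. Its squared distance is $\rho^{-2}\sigma(s,x+\rho y,x+\rho y')$, which is smooth through $\rho=0$. Let $\Pi'_{s,x,\rho}(y_1,\dots,y_p)$ be the family that Step 1 provides for it.

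Choose a test function $b_1$ on the unit ball with integral $1$, and $b_2\in C_c^\infty((1,2))$ with $\int b_2(r)\,dr/r=1$. Put

$$\psi(y)=b_1(y_1)\,b_2\big(|(y_2-y_1,\dots,y_p-y_1)|\big).$$

The support of $\psi$ misses the total diagonal. For every $X$ off the total diagonal,

$$\int dx\int_0^\infty\psi\Big(\frac{X_1-x}\rho,\dots,\frac{X_p-x}\rho\Big)\frac{d\rho}{\rho^{n+1}}=1.$$

Multiply this identity by $\Pi(X)$ and substitute $X=\beta(x,\rho,y):=(x+\rho y_1,\dots,x+\rho y_p)$. For $\operatorname{Re}a_{ij}>0$ we obtain

$$\frac{\Pi'}{\Gamma(\nu)}=\beta_*\Big(\frac{\rho_+^{\nu-1}}{\Gamma(\nu)}\;\psi(y)\,\Pi'_{s,x,\rho}(y)\Big).\tag{4}$$

On the support we have $|x-X_1|\le\rho\le|(X_i-X_1)_i|$. So $\beta$ is proper there, and only small $\rho$ and nearby $x$ contribute near the given diagonal point.

Every covector of $\psi\Pi'_{s,x,\rho}$ has a nonzero $y$-component. The covectors of the first factor in (4) are multiples of $d\rho$. Hence the product is defined and entire, and (4) is the required continuation. Moreover, a covector of the product with zero $y$-component is a multiple of $d\rho$.

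Let $(\zeta,\xi)$ be a covector of (4) over the total diagonal. Its preimages in the support have $\rho=0$, where its pull-back is

$$\zeta\,ds+\Big(\sum_i\xi_i\Big)dx+\Big(\sum_i\xi_i\cdot y_i\Big)d\rho.$$

The $y$-component is zero, so $\zeta=0$ and $\sum_i\xi_i=0$. Thus $\xi$ is a nonzero sum of short terms. ∎

We now recall Speer's evaluator. Let $E$ be a set with $N$ elements. Consider germs $f=u/\ell$ at $0\in\mathbb C^E$, where $u$ is holomorphic and $\ell$ is a product of forms $\sum_{e\in E'}z_e$ with $\emptyset\ne E'\subset E$.

For an ordering $e_1,\dots,e_N$ of $E$, take the mean of $f$ over a small torus $|z_{e_k}|=r_k$ with $r_k>r_{k+1}+\dots+r_N$. This torus misses the poles. The allowed radii form a convex set, so by Cauchy's theorem the mean does not depend on them. Define $\operatorname{ev}f$ as the average of these means over all $N!$ orderings.

**Lemma 3.2** ([Sp]). *The map $\operatorname{ev}$ is invariant under permutations of $E$. It equals $f(0)$ on holomorphic germs, and it sends $\overline{f(\bar z)}$ to $\overline{\operatorname{ev}f}$. For disjoint sets of variables,*

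$$\operatorname{ev}\big(f(z')f'(z'')\big)=\operatorname{ev}f\cdot\operatorname{ev}f'.$$

*Finally, $\operatorname{ev}(u/\ell)=(Q_\ell u)(0)$ for a constant coefficient differential operator $Q_\ell$.*

*Proof.* The first sentences are clear from the definition. A uniformly random ordering induces independent uniform orderings on disjoint subsets, which gives multiplicativity. The tori are invariant under $z\mapsto e^{i\theta}z$, so only the Taylor terms of $u$ of degree $\deg\ell$ contribute. ∎

By the last property, $\operatorname{ev}$ preserves $\mathcal D'_T$. By the Leibniz rule, it is also multiplicative for the products of distributions of §1.2.

Off the diagonal, define $\omega_F(x,y)$ as $\omega(x,y)$ if $x\notin J^-(y)$, and as $\omega(y,x)$ if $y\notin J^-(x)$. This is consistent because $\mathcal G$ vanishes at spacelike separation. The covectors of $\omega_F$ are long terms.

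A *decorated graph* $G$ has vertices $1,\dots,p$ and a finite set $E$ of edges without loops. Each edge $e=\{i,j\}$ carries a differential operator $D_e$ in $(x_i,x_j)$. We write $\omega_e=D_e\omega_F(x_i,x_j)$, and $G|I$ for the subgraph induced on $I$.

**Proposition 3.3.** *For each variation and smooth family $\omega$, there are $t_G\in\mathcal D'_T(S\times M^p)$ with the following properties.*

- **(R1)** *$t_G$ is invariant under relabelling, and it is linear over smooth functions in each $D_e$. A vector field at a vertex acts on it by the Leibniz rule. If there are no edges, $t_G=1$.*
- **(R2)** *Where the end points of $e$ differ, $t_G=\omega_e\,t_{G\setminus e}$. If no edge joins $I$ to $I^c$, then $t_G=t_{G|I}\,t_{G|I^c}$.*
- **(R3)** *Replacing $\omega$ by $\omega+d$ replaces $t_G$ by $\sum_{E'\subset E}t_{G\setminus E'}\prod_{e\in E'}D_ed$.*
- **(R4)** *$t_G$ is natural under morphisms and under restriction to a value of $s$. For the data $(h_\lambda,\lambda^{n-2}\omega)$ it is $\lambda^{(n-2)|E|}$ times a polynomial in $\ln\lambda$, of degree bounded in terms of $G$.*
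- **(R5)** *For $p\ge1$ and real $D_e$,*

$$\sum_{J\subset\{1,\dots,p\}}(-1)^{|J|}\;\overline{t_{G|J}}\;t_{G|J^c}\prod_{\substack{e=\{i,j\}\\ i\in J,\ j\notin J}}D_e\,\omega(x_i,x_j)=0.$$

*Proof.* **Step 1: the regularized propagator.** On $O^2$ put

$$\omega^z=U\sigma_+^{z+1-n/2}+V\partial_z\sigma_+^z+w.$$

This is an entire family with covectors in $\mathcal P$. It equals $\omega$ at $z=0$, and $\overline{\omega^z}=(\omega^{\bar z})^T$. Its time ordered version is

$$\omega_F^z=U(\sigma+i0)^{z+1-n/2}+V\partial_z(\sigma+i0)^z+w_F.$$

Here $w_F$ equals $w$ for $t(x)\ge t(y)$ and $w^T$ otherwise. It is smooth, because $w-w^T$ is smooth and vanishes on $\{\sigma>0\}$, whose closure contains $\{t(x)=t(y)\}$. Given $k$, both $\omega^z$ and $\omega^z_F$ are $C^k$ functions once $\operatorname{Re}z$ is large.

**Step 2: the amplitude on $O^p$.** For large $\operatorname{Re}z_e$, form the continuous function

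$$A_G(z)=\prod_{e\in E}D_e\omega_F^{z_e}.$$

Multiply out the product. The result is a finite sum of $z$-derivatives of $\Pi(a(z))$, with smooth coefficients that are polynomial in $z$. In each term there are a subset $E'\subset E$ and constants $c_e$ such that $a_{ij}(z)$ is the sum of $z_e+c_e$ over the edges of $E'$ joining $i$ and $j$.

Each $\nu_I$ is then either the positive constant $n(|I|-1)$, or a constant plus twice a nonempty sum of the $z_e$. By Theorem 3.1, $A_G$ continues meromorphically in $\mathcal D'_T$, and its poles at $0$ are of the type allowed in Lemma 3.2. Define

$$t_G=\operatorname{ev}A_G\qquad\text{on }S\times O^p.$$

Another choice of $U,V$ differs from the first by functions divisible by every power of $\sigma$. It therefore changes $\omega^z_F$ by a smooth entire family that vanishes at $z=0$. By multiplicativity, $\operatorname{ev}$ annihilates every term with such a factor. So the germ of $t_G$ at a diagonal point depends only on the germs of $h$ and $\omega$.

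For large $\operatorname{Re}z_e$, the analogues of (R1)–(R3) for $A_G$ are trivial identities between functions. For (R3), note that $(\omega+d)^z_F=\omega^z_F+d$. The identities persist under continuation, since the products in (R2) are defined for all $z$ by Lemma 1.2. Off the diagonal, $\omega_F^z$ is entire and has value $\omega_F$ at $0$. Applying Lemma 3.2 gives (R1)–(R3) on $O^p$.

By (3), the regularized propagator for $(h_\lambda,\lambda^{n-2}\omega)$ is $\lambda^{n-2}$ times a polynomial in $\ln\lambda$ and $\lambda^{-2z}$. Its coefficients do not depend on $\lambda$ and are of the type just treated. Since $\operatorname{ev}$ takes a bounded number of derivatives at $z=0$, the scaling in (R4) follows.

**Step 3: the amplitude on $M^p$.** Given a configuration, let $I_1,\dots,I_q$ be its classes of coinciding points. Near it put

$$t_G=\prod_{k=1}^q t_{G|I_k}\prod_{e\text{ joining two classes}}\omega_e.$$

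The factors $t_{G|I_k}$ come from Step 2. The product lies in $\mathcal D'_T$ by Lemma 1.2.

At a nearby configuration the classes can only split. The local form of (R2) shows that the two definitions then agree. Hence $t_G$ is globally defined, and it inherits (R1)–(R4) from its factors.

**Step 4: proof of (R5).** The products in (R5) are defined. Indeed, suppose that a sum of covectors of the factors is zero. The cut edges contribute elements of $V^-$ at the vertices in $J^c$. So the covector of $t_{G|J^c}$ has all its components in $V^+$, and it vanishes by Lemma 1.2. Then all the others vanish too.

First work on $O^p$. Replace the factors in (R5) by $\overline{A_{G|J}(\bar z)}$, $A_{G|J^c}(z)$ and $D_e\omega^{z_e}$, and take all $z_e$ real and large. Suppose that $t(x_i)$ is strictly larger than all the other times. An edge $\{i,j\}$ then carries

$$D_e\omega^{z_e}(x_i,x_j)\ \text{ if }j\notin J,\qquad D_e\omega^{z_e}(x_j,x_i)\ \text{ if }j\in J,$$

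whether or not $i\in J$. So the terms cancel in pairs. Such configurations are dense, so the sum vanishes identically. Continue in $z$ and apply $\operatorname{ev}$. This proves (R5) on $O^p$.

At a general configuration, let $I$ be a class of coinciding points with largest $t$. By (R2), the edges between $I$ and $I^c$ factor out. As before, their values do not depend on $J\cap I$. The sum over $J\cap I$ then produces the left side of (R5) for $G|I$, which is zero. ∎

### 3.2 Time ordered products

For a multilinear map $T_p:\mathfrak A_{loc}^{\,p}\to\mathfrak A$, write $T_p^\omega$ for its action on the representatives $A_\omega$. Its *kernels* are the maps

$$(f_1,\dots,f_p)\mapsto T^\omega_p\Big(\int f_1L_1\,d\mu_g,\dots,\int f_pL_p\,d\mu_g\Big)(\varphi),$$

where the $L_i$ are smooth functions on a jet bundle. Statements are understood at each order in $\hbar$. We write $T(A_I)$ for $T_{|I|}$ applied to the $A_i$ with $i\in I$.

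**Definition 3.4** ([Mo, §4.2]). *Time ordered products* are maps $T_p$ with the following properties.

- **(i) Covariance.** They are natural under morphisms.
- **(ii) Causal factorization.** If $\operatorname{supp}A_i\cap J^-(\operatorname{supp}A_j)=\emptyset$ for all $i\in I$ and $j\notin I$, then $T_p(A_1,\dots,A_p)=T(A_I)\star T(A_{I^c})$.
- **(iii) Symmetry.** $T_p$ is symmetric in its arguments.
- **(iv) Initial values.** $T_0=1$ and $T_1=\mathrm{id}$.
- **(v) Scaling.** Locally in $\varphi$, the expression $\varsigma_\lambda T_p[h_\lambda](\varsigma_\lambda^{-1}A_1,\dots,\varsigma_\lambda^{-1}A_p)$ is a polynomial in $\ln\lambda$.
- **(vi) Field independence.** $dT_p(A_1,\dots,A_p)=\sum_iT_p(A_1,\dots,dA_i,\dots,A_p)$.
- **(vii) Unitarity.** $\sum_J(-1)^{|J|}\,T(A_J^*)^*\star T(A_{J^c})=0$ for $p\ge1$.
- **(viii) Action Ward identity.** $T_p$ vanishes if one argument is the integral of a total derivative.
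- **(ix) $\varphi$-locality.** The coefficient of $\hbar^N$ in $T_p^\omega(F_1,\dots,F_p)(\varphi)$ depends only on the derivatives of the $F_i$ at $\varphi$ up to an order fixed by $N$ and $p$.
- **(x) Microlocal spectrum condition.** The kernels are distributions with wave front set in $\Gamma^T_p(g)$.
- **(xi) Parameterized microlocal spectrum condition.** For every variation and every smooth family $\omega_s$, the kernels belong to $\mathcal D'_T(S\times M^p)$.

*Remark.* The correspondence with the wording of [Mo] is as follows.

- Local functionals have the jet form of §1.3, which is the form used in the proofs there.
- By multilinearity, (v) implies that almost homogeneous scaling degrees add. Conversely, that statement for covariant Wick monomials implies (v), by (vi) and (ix).
- Solving (vii) recursively gives the formula for $T_p^*$ as a sum over ordered partitions.
- We read (ix) at the point of Taylor expansion, as in [BDF].
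- We state (x) and (xi) for kernels, as in [HW2] and in the Wick expansion lemma through which [Mo] verifies them. The bounds on $d^kT_p$ follow by push-forward. In them, the vertices that have been integrated out count as internal vertices of the graph of null geodesics.

#### 3.2.1 Existence of time ordered products

Let $F_1,\dots,F_p$ be local. For $k\ge1$, the derivative $F_i^{(k)}[\varphi](\psi_1,\dots,\psi_k)$ is a finite sum of integrals $\int f\,D_1\psi_1\cdots D_k\psi_k$. The $D$'s are real differential operators, and $f$ is a test density supported in $\operatorname{supp}F_i$.

Take a graph with $l_{ij}$ edges between $i$ and $j$, and with valences $k_i$. The formal contraction of $\bigotimes_iF_i^{(k_i)}[\varphi]$ with one $\omega_F$ per edge is a finite sum of integrals of test densities against products $\prod_e\omega_e$. An isolated vertex contributes the factor $F_i(\varphi)$. Replace each product $\prod_e\omega_e$ by $t_G$, and denote the result by $\langle\cdots\rangle_{\rm ren}$.

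This does not depend on how the derivatives $F_i^{(k)}$ were written. In a chart, linearity and integration by parts bring any expression to the unique one in which $\psi_1$ is undifferentiated, and (R1) respects these operations.

**Theorem 3.5.** *The formula*

$$T_p^\omega(F_1,\dots,F_p)(\varphi)=\sum_{(l_{ij})}\ \prod_{i<j}\frac{\hbar^{l_{ij}}}{l_{ij}!}\ \Big\langle\bigotimes_iF_i^{(k_i)}[\varphi],\ \bigotimes_e\omega_F\Big\rangle_{\rm ren}\tag{5}$$

*defines time ordered products.*

*Proof.* Each order in $\hbar$ is a finite sum, and it has the form (2) by Lemma 1.2.

The formula involves only the derivatives of the functionals $F_i$ at $\varphi$, of order at most $N$ at order $\hbar^N$, and $t_G$ does not depend on $\varphi$. This gives (iv), (vi), (viii) and (ix). Symmetry (iii) follows from (R1).

Apply $\alpha_d$ to (5) and use (vi). The contractions within one vertex replace $F_i$ by $\alpha_dF_i$. The contractions between different vertices add edges that carry $d$. By (R3),

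$$\alpha_dT_p^\omega(F_1,\dots,F_p)=T_p^{\omega+d}(\alpha_dF_1,\dots,\alpha_dF_p).$$

So $T_p$ is a well defined map into $\mathfrak A$.

Properties (i) and (v) follow from (R4). For (v), the two ends of each edge supply a factor $\lambda^{-(n-2)}$, which cancels the prefactor in (R4).

The kernels are finite sums of the $t_G$ with smooth coefficients. This gives (x) and (xi).

By (vi), a product $T(A_I)\star T(A_{I^c})$ is a sum over the same graphs as (5), with the same combinatorial factors, in which the edges between $I$ and $I^c$ carry $\omega$. Under the hypothesis of (ii), these edges have distinct end points and $\omega_F=\omega$ on them. So (ii) follows from (R2). In the same way, (vii) is (R5) summed over graphs. ∎

#### 3.2.2 Uniqueness of time ordered products

A *renormalization map* is a sequence $Z_p:\mathfrak A_{loc}^{\,p}\to\mathfrak A_{loc}$ with $Z_1=\mathrm{id}$ that satisfies (i), (iii), (v), (vi), (viii), (ix) and the following conditions.

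- $Z_p(A_1^*,\dots,A_p^*)^*=(-1)^{p-1}Z_p(A_1,\dots,A_p)$.
- For $p\ge2$, $Z_p(A_1,\dots,A_p)$ is supported in $\bigcap_i\operatorname{supp}A_i$, and it vanishes if this set is empty.
- Along smooth families, its kernels are locally finite sums $\sum_\alpha c_\alpha(s,x_1)\,\partial^\alpha\delta(x_1,\dots,x_p)$ with smooth $c_\alpha$.

Our $Z_p$ is $(\hbar/i)^{p-1}$ times that of [Mo]. With the sum running over partitions $\pi$ of $\{1,\dots,p\}$, put

$$(T\circ Z)_p(A_1,\dots,A_p)=\sum_\pi T_{|\pi|}\big((Z(A_I))_{I\in\pi}\big).$$

The following argument is the standard one [HW1, BDF], with the parameter $s$ carried along.

**Theorem 3.6.** *Let $T$ be time ordered products. The map $Z\mapsto T\circ Z$ is a bijection from renormalization maps onto time ordered products.*

*Proof.* **Step 1: $T\circ Z$ satisfies the axioms.** Properties (i), (iii)–(vi), (viii) and (ix) pass to compositions.

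In the situation of (ii), a block that meets both $I$ and $I^c$ contributes zero. The remaining terms factorize.

For (vii), use the formal series

$$\mathcal S(A)=\sum_p\frac{i^p}{p!}T_p(A^{\otimes p}),\qquad \mathcal Z(A)=\sum_p\frac{i^{p-1}}{p!}Z_p(A^{\otimes p}).$$

Unitarity reads $\mathcal S(A^*)^*\star\mathcal S(A)=1$. It passes to $\mathcal S\circ\mathcal Z$ because $\mathcal Z(A^*)=\mathcal Z(A)^*$.

The kernels of $T\circ Z$ arise from those of $T$ by push-forward along partial diagonals, differentiation and multiplication by smooth functions. This only adds short terms, so (x) and (xi) hold.

**Step 2: every $\tilde T$ arises exactly once.** Suppose that the $Z_q$ with $q<p$ have been found. Set the higher ones to zero and put $T'=T\circ Z$. By Step 1, $T'$ satisfies the axioms, and it agrees with $\tilde T$ below order $p$. The only possible choice is

$$Z_p=\tilde T_p-T'_p.$$

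It inherits the linear axioms, and (vii) gives its reality property.

Near any configuration off the total diagonal, (ii) expresses both products through lower orders. So the kernels of $Z_p$ are supported on the diagonal. They have the form $\sum c_\alpha\partial^\alpha\delta$, with distributions $c_\alpha(s,x_1)$.

In a chart, $c_\alpha$ is obtained by multiplying the kernel by a monomial in the $x_i-x_1$ and integrating over $x_2,\dots,x_p$. A covector of $c_\alpha$ would come from a covector of the kernel with $\xi_2=\dots=\xi_p=0$. On the diagonal, (xi) gives $\sum_i\xi_i=0$ and $\xi\ne0$, so there is none. Hence $c_\alpha$ is smooth.

By (ix) we may replace each $F_i$ by a Taylor polynomial at $\varphi$. For polynomials, (vi) integrates to

$$Z_p^\omega(F_1,\dots,F_p)(\varphi)=Z_p^\omega\big(F_1(\varphi+\cdot),\dots,F_p(\varphi+\cdot)\big)(0).\tag{6}$$

Constant arguments contribute zero, by (ii) and (iv). So (6) is a single integral over $M$ of a multidifferential expression in the coefficients of the $F_i^{(k)}[\varphi]$ with $k\ge1$. It is therefore local, and it has the stated support property. ∎

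**Corollary 3.7.** *Let $Z$ be a renormalization map, and let $\Phi^k$ and $W$ be as in Theorem 2.5. Then*

$$Z_p\big(\Phi^{k_1}(f_1),\dots,\Phi^{k_p}(f_p)\big)=\sum_{j\le k}\binom kj\,W\Big(\int C_j\big(f_1\varphi^{k_1-j_1},\dots,f_p\varphi^{k_p-j_p}\big)\,d\mu_g\Big).$$

*Here $j,k$ are multi-indices and, with symmetrized covariant derivatives,*

$$C_j(u_1,\dots,u_p)=\sum_\alpha C_j^{\alpha_2\dots\alpha_p}\,u_1\,\nabla_{\alpha_2}u_2\cdots\nabla_{\alpha_p}u_p.$$

*Each $C_j^\alpha$ is a curvature polynomial of weight $\frac{n-2}2|j|-n(p-1)-|\alpha|$.*

*Proof.* The map $W^{-1}Z_pW^{\otimes p}$ involves no choice of $\omega$, and it satisfies (6). This gives the formula, where $\int C_j(u_1,\dots,u_p)\,d\mu_g$ is the value of that map on the functionals $\int u_i\varphi^{j_i}d\mu_g$ at $\varphi=0$.

The tensors $C_j^\alpha$ are uniquely determined, and hence natural. They are smooth along variations, by Proposition 2.1 and the kernel property of $Z$. By (v) and (3), they scale with the stated weight up to a polynomial in $\ln\lambda$. Baire's theorem bounds the degree of this polynomial for test functions supported in a fixed compact set, so the scaling holds pointwise. Apply Lemma 2.3. ∎

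The same proof covers monomials with derivatives, using tensor valued test functions. By (6), the monomials determine $Z$. This completes the proof of the Main Theorem.
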